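\documentclass[prb,tighten]{revtex4-1}
\usepackage{amssymb,amsmath}
\newcommand{\dd}{\text{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\VV}{\mathbf{V}}
\newcommand{\sg}{\widehat{\boldsymbol{\sigma}}}

\begin{document}
\title{Exact diffusion transport coefficients for granular binary mixtures with disparate masses and sizes. Thermal diffusion segregation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The coefficients $D$, $D_p$ and $D'$ that define the mass flux of a dilute granular binary mixture have so far been obtained at finite concentration from truncated Sonine expansions. Here they are determined with no truncation, and with no Maxwellian approximation for the reference state, in the limit where one species (the fines) is light and small and rebounds almost elastically from the other. The concentration, the dimensionality $d$ and the coefficients of restitution for collisions between like particles are unrestricted. The mass flux is shown to be proportional to the gradient of a single scalar, so that $D'=-D_p/2$. When the fines rarely collide with each other, their reference distribution is a displaced Gaussian in the speed and the three coefficients follow in closed form. The Sonine approximations built on Maxwellian reference states are also evaluated to all orders. They converge, but not to the true coefficients, which can be larger by a factor $(d+1)/d$. Moreover, the exact $D$ and the exact thermal diffusion factor $\Lambda$ are negative in a region of parameters where no such approximation is. Finally, the steady segregation of fines between two plates is solved beyond Navier--Stokes order. For a locally equimolar mixture of spheres of the same material and a temperature ratio of 2 between the plates, one gets $1.96<\Lambda\le2$, whereas the second Sonine approximation gives $10/21$.
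\end{abstract}

\maketitle

\section{Introduction}

The hydrodynamics of a dilute granular mixture is usually derived from the inelastic Boltzmann equation by a Chapman--Enskog expansion around the homogeneous cooling state (HCS).\cite{G19,GD99,GD02} The Navier--Stokes (NS) transport coefficients are then defined by linear integral equations. Two approximations are commonly made to solve them. The HCS distributions are replaced by Maxwellians at the partial temperatures, and the unknowns are replaced by a few Sonine polynomials.\cite{CC70}

Garz\'o and Dufty\cite{GD02} retained one polynomial. Garz\'o, Murray and Vega Reyes\cite{GMV13} retained two, for arbitrary concentration, and used the result to study segregation. They could test it against simulations only for self-diffusion and in the tracer limit. They suggested that the agreement would persist at finite concentration, and left the convergence of the expansion open. Other routes are a first Sonine approximation weighted with the HCS distribution\cite{GVM09} and a computer-aided expansion to high order.\cite{SNTG09} Low-order Sonine solutions remain the working tool in later studies.\cite{CGG22,AYG22,GG26} Exact results are available for a single heavy impurity,\cite{heavy} but we know of none for mechanically different inelastic hard spheres at finite concentration. The purpose of this paper is to provide such a solution.

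The system is a mixture of smooth disks or spheres in $d\ge2$ dimensions, with masses $m_i$, diameters $\sigma_i$ and constant coefficients of restitution $\alpha_{ij}$. In the notation of Ref.~\onlinecite{GMV13}, the NS mass flux is
\begin{equation}\label{flux}
\mathbf j_1=-\mathbf j_2=-\frac{m_1m_2n}{\rho}D\nabla x_1-\frac{\rho}{p}D_p\nabla p-\frac{\rho}{T}D'\nabla T .
\end{equation}
Here $n$ and $\rho$ are the total number and mass densities, $x_i=n_i/n$, $T=x_1T_1+x_2T_2$ and $p=nT$. Species 1 consists of coarse grains and species 2 of fines. We take $m_2/m_1$, $\sigma_2/\sigma_1$ and $1-\alpha_{12}$ to zero at fixed $x_1$. No condition is put on $\alpha_{11}$ or $\alpha_{22}$.

There are three reasons to study this limit. First, it is the granular analog of the Lorentz gas, the classical test of Sonine approximations.\cite{CC70} Second, it separates the error due to the truncation from the error due to the Maxwellian reference state. The latter turns out to be the more serious one, since it can change the sign of $D$. Third, it includes weakly inelastic grains of one material and very different sizes, the basic case of size segregation.

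Our second goal is the thermal diffusion factor $\Lambda$. We first obtain its exact NS value. However, steady gradients in a granular gas are tied to dissipation, so that this value need not be the one observed. Brey, Khalil and Dufty\cite{BKD} went beyond NS order for impurities by means of a Sonine approximation. Here the corresponding problem for fines is solved without it, and between walls.

Several ingredients are classical. Lorentz's treatment of light particles and Davydov's equation for their speeds belong to the theory of electrons in gases.\cite{LP81} D'Alessio and Krapivsky\cite{DK11} used both ideas for a light impurity in an elastic gas. Martin and Piasecki\cite{MP99} showed that an inelastic tracer behaves as an elastic one of different mass. The nonlocal regime of Sec.~\ref{steady} is familiar in gas discharges.\cite{nonlocal} What is new is the solution for the cooling mixture at finite concentration, its consequences, and the steady solution with its bounds.

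The status of the results should be made clear. The reduction of the Boltzmann equation is an asymptotic expansion. We assume, as usual, that the Chapman--Enskog solution exists and is regular, and we estimate the discarded terms, but we do not prove bounds on the remainders. ``Exact'' means exact in the stated limit. Everything that follows from the reduced equations is derived without further approximation.

The paper is organized as follows. The HCS is found in Sec.~\ref{hcs} and the diffusion coefficients in Sec.~\ref{coef}. They are compared with the Sonine approximations of all orders in Sec.~\ref{sonine}. Segregation is treated at NS order in Sec.~\ref{segr} and beyond it in Sec.~\ref{steady}. Section~\ref{disc} discusses the results, and three Appendices contain the longer calculations.

\section{Boltzmann kinetic theory for disparate mixtures. Homogeneous cooling state}
\label{hcs}

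The distributions obey $(\partial_t+\mathbf v\cdot\nabla)f_i=\sum_jJ_{ij}[f_i,f_j]$, where, for any function $\phi$,
\begin{equation}\label{weak}
\int\dd\mathbf v\,\phi J_{ij}=\sigma_{ij}^{d-1}\int\dd\mathbf v\,\dd\mathbf w\,\dd\sg\,(g_n)_+f_i(\mathbf v)f_j(\mathbf w)
\left[\phi\big(\mathbf v-\mu_{ji}(1+\alpha_{ij})g_n\sg\big)-\phi(\mathbf v)\right].
\end{equation}
Here $\mathbf g=\mathbf v-\mathbf w$, $g_n=\sg\cdot\mathbf g$, $(g_n)_+=\max(g_n,0)$, $\sigma_{ij}=(\sigma_i+\sigma_j)/2$ and $\mu_{ij}=m_i/(m_i+m_j)$. With $r=n_2/n_1$, the two small parameters are
\begin{equation}
\eps=2-\mu_{12}(1+\alpha_{12})=2\mu_{21}+\mu_{12}(1-\alpha_{12}),\qquad
\delta=r\left(\frac{\sigma_2}{\sigma_{12}}\right)^{d-1}.
\end{equation}
A fast fine loses a fraction of order $\eps$ of its energy when it hits a coarse grain. The parameter $\delta$ compares its collision rates with fines and with coarse grains. We also define
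\begin{equation}
\eta=\frac{2\mu_{21}}{\eps},\qquad \theta_1=\frac{T_1}{m_1},\qquad \theta=\frac{2\theta_1}{\eps}\simeq\frac{\eta T_1}{m_2},\qquad
\ell^{-1}=2\beta n_1\sigma_{12}^{d-1},\qquad \beta=\frac{\pi^{(d-1)/2}}{\Gamma\left(\frac{d+3}{2}\right)} .
\end{equation}
Thus $\ell$ is the transport mean free path of the fines. The number $\eta\in(0,1]$ is the part of their energy loss that is passed on to the coarse grains, and $\eta=1$ if $\alpha_{12}=1$.

In this section we assume $\delta\ll\eps\ll1$. The opposite order, $\eps\ll\delta\ll1$, is considered at the end of Sec.~\ref{sonine}. Let $\VV$ be the peculiar velocity. As shown in Appendix~\ref{appA}, $J_{21}$ acts on an isotropic distribution as
\begin{equation}\label{FP}
J_{21}[f_2,f_1]\to\frac{\eps}{2\ell}V^{1-d}\partial_V\left[V^d\left(\theta\,\partial_Vf_2+Vf_2\right)\right],
\end{equation}
whatever the shape of $f_1$.

In the HCS, $\partial_tf_2=\frac12\zeta V^{1-d}\partial_V(V^df_2)$, where $\zeta$ is the cooling rate. Equate this to Eq.~\eqref{FP} and integrate once, with no particle flux at $V=0$. The result is $\theta\,\partial_Vf_2=(\zeta\ell/\eps-V)f_2$, so that
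\begin{equation}\label{shell}
f_2^{(0)}\propto\exp\left[-\frac12\left(\frac{V}{\sqrt\theta}-b\right)^2\right],\qquad b=\frac{\zeta\ell}{\eps\sqrt\theta}.
\end{equation}
This is a Maxwellian only if $b=0$. For large $b$ the fines concentrate on a sphere in velocity space.

Write $\langle V^j\rangle=\theta^{j/2}M_j(b)$ for the moments of the fines. Then $M_j=I_{d-1+j}/I_{d-1}$, where
\begin{equation}
I_j=\int_0^\infty\dd t\,t^je^{bt-t^2/2},\qquad I_1=1+bI_0,\qquad I_{j+1}=bI_j+jI_{j-1},
\end{equation}
and $I_0=\sqrt{\pi/2}\,e^{b^2/2}\,\text{erfc}(-b/\sqrt2)$. With $M\equiv M_1$, and a prime for $\dd/\dd b$, one has
\begin{equation}\label{mom}
M_2=d+bM,\qquad M_3=bM_2+(d+1)M,\qquad M'=M_2-M^2,\qquad
\bar c\equiv M(0)=\sqrt2\,\frac{\Gamma\left(\frac{d+1}{2}\right)}{\Gamma\left(\frac d2\right)} .
\end{equation}
The temperature ratio is
\begin{equation}\label{tau}
\tau\equiv\frac{T_2}{T_1}=\eta\left(1+\frac{bM}{d}\right).
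\end{equation}

It remains to fix $b$. The coarse grains must also cool at the rate $\zeta$. Their energy balance (Appendix~\ref{appA}) reads
\begin{equation}\label{closure}
b+r\,h(b)=\xi,\qquad h=\frac{\eta}{d}\left[\eta M_3-(d+1)M\right].
\end{equation}
The right-hand side measures the cooling rate $\zeta_{11}$ due to collisions between coarse grains:
\begin{equation}\label{xi}
\xi\equiv\frac{\zeta_{11}\ell}{\eps\sqrt\theta}=\left(\frac{\sigma_1}{\sigma_{12}}\right)^{d-1}\frac{(1-\alpha_{11}^2)\,G}{8d\sqrt{2\eps}} .
\end{equation}
Here $G\theta_1^{3/2}$ is the mean of $g^3$ over pairs of coarse grains. Its Maxwellian value is $G_M=8\Gamma(\frac{d+3}{2})/\Gamma(\frac d2)$, which gives $\xi\simeq2.13(1-\alpha_{11}^2)/\sqrt\eps$ for spheres.

For given $\xi\ge0$, Eq.~\eqref{closure} has exactly one root $b\ge0$. To see this, divide it by $M$:
\begin{equation}
\frac bM+\frac{r\eta}{d}\left[\eta b\frac{M_2}{M}-(d+1)(1-\eta)\right]=\frac{\xi}{M}.
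\end{equation}
Each ratio $I_{j+1}/I_j$ increases with $b$, because its derivative is a variance. Hence $M$, $M_2/M$ and $b/M=1-(d-1)M_{-1}/M$ increase. The left side therefore grows from a nonpositive value to infinity, while the right side is nonnegative and does not increase. The same argument gives $1+rh'>0$ at the root.

The shape of $f_1^{(0)}$ enters only through the number $G$. This number is independent of the concentration in each of the following cases.

(i) $\xi$, $\eta$ and $r$ stay finite as $\eps\to0$. Then $\alpha_{11}\to1$, collisions among the coarse grains dominate their dynamics, and $G=G_M$. The two species are fully coupled through Eq.~\eqref{closure}.

(ii) $\alpha_{11}$ is arbitrary and $\eta(1+\tau)\to0$. The fines do not affect the coarse grains, $b=\xi$, and $G$ is that of a monocomponent HCS.

(iii) $\alpha_{11}<1$ and $\eta$ are fixed. Then $1\ll b\ll\xi$. The fines act on the coarse grains as a white noise, and $G$ is that of a uniformly heated monocomponent gas.

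\section{Diffusion transport coefficients}
\label{coef}

The part of the first-order distributions that is odd in $\VV$ obeys\cite{GD02}
\begin{equation}\label{CE}
\left(\partial_t^{(0)}+\mathcal L_2\right)f_2^{(1)}+\mathcal M_2f_1^{(1)}=-\VV\cdot\nabla f_2^{(0)}-\frac{\nabla p}{\rho}\cdot\frac{\partial f_2^{(0)}}{\partial\VV},
\end{equation}
and a similar equation for species 1. Here $\partial_t^{(0)}=-\zeta(T\partial_T+p\partial_p)$, the gradient acts through $x_1$, $p$ and $T$, and
\begin{equation}
\mathcal L_2X=-J_{22}[f_2^{(0)},X]-J_{22}[X,f_2^{(0)}]-J_{21}[X,f_1^{(0)}],\qquad \mathcal M_2X=-J_{21}[f_2^{(0)},X].
\end{equation}

Instead of taking polynomial moments, we multiply Eq.~\eqref{CE} by the unit vector $\VV/V$ and integrate. Collisions with the coarse grains turn $\VV/V$ into $-\VV/\ell$, so that the left side becomes the mass flux itself. All other terms, except the first one on the right, are smaller by a factor of order $\eps+\delta$ (Appendix~\ref{appA}). Therefore
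\begin{equation}\label{j2}
\mathbf j_2=-\frac{m_2\ell}{d}\nabla\left(n_2\langle V\rangle\right),
\end{equation}
where the average is taken in the local HCS. By dimensional analysis, $n_2\langle V\rangle=p\,(m_2T)^{-1/2}\Phi$, where $\Phi$ depends on the fields only through the concentration.

We use the reduced coefficients of Ref.~\onlinecite{GMV13}, namely $D^*=m_1m_2\nu_0D/\rho T$, $D_p^*=\rho\nu_0D_p/p$ and $D'^*=\rho\nu_0D'/p$, with $\nu_0=n\sigma_{12}^{d-1}\sqrt{2\pi T(m_1+m_2)/m_1m_2}$. Comparing Eqs.~\eqref{flux} and \eqref{j2}, and noting that $\dd x_2=x_1x_2\,\dd\ln r$, we get
\begin{equation}\label{main}
D^*=\frac{K\Phi\,\Upsilon}{2x_1^2x_2},\qquad D_p^*=-\frac{K\Phi}{x_1},\qquad D'^*=\frac{K\Phi}{2x_1},\qquad
\Upsilon\equiv2\frac{\dd\ln\Phi}{\dd\ln r},
\end{equation}
where $K=\sqrt{\pi/2}/(d\beta)$. Equations \eqref{j2} and \eqref{main} hold for any ratio $\delta/\eps$. In particular, $D'=-D_p/2$ for all $x_1$, $\alpha_{11}$ and $\alpha_{22}$.

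For $\delta\ll\eps$ we have $\langle V\rangle=\sqrt\theta M$ and $T_1=T/(x_1+x_2\tau)$. Hence
\begin{equation}\label{Phi}
\Phi=x_2M\sqrt{\frac{\eta}{x_1+x_2\tau}},\qquad\text{that is,}\qquad \Phi^2=\frac{\eta\,r^2M^2}{(1+r)(1+r\tau)} .
\end{equation}
In cases (i)--(iii) $\xi$ does not depend on $r$, and Eq.~\eqref{closure} gives $\dd b/\dd\ln r=-rh/(1+rh')$. It follows that
\begin{equation}\label{Ups}
\Upsilon=x_1+\frac{1}{1+r\tau}-\frac{rh}{1+rh'}\left(\frac{2M'}{M}-\frac{r\tau'}{1+r\tau}\right).
\end{equation}
Between these cases one must add the term that comes from $\dd G/\dd r$.

Equations \eqref{main}--\eqref{Ups} are the main result of the paper. Together with Eqs.~\eqref{mom}--\eqref{closure}, they give the three coefficients in terms of error functions and the root of one scalar equation.

\subsection{Some special limits}

For elastic collisions, $\eta=1$ and $\xi=b=0$. Then $\Phi=\bar c\,x_2$, $\Upsilon=2x_1$ and $D^*=K\bar c/x_1$. This is Lorentz's result. For spheres it is $32/9\pi$ times the first Sonine value, as it should be.\cite{CC70}

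In the tracer limit $x_2\to0$, one has $b=\xi$ and
\begin{equation}\label{tracer}
D=\frac{n\ell}{d}\sqrt\theta\,M(\xi).
\end{equation}
For large $\xi$ this tends to $n\ell^2\zeta/(d\eps)$. The speed of a light intruder is then set by the cooling rate of the gas.

In case (iii), $M\simeq b$ and $\tau\simeq\eta b^2/d\gg1$. Hence $\Phi=\sqrt{dx_2}$, $\Upsilon=x_1$, and
\begin{equation}
D^*=\frac{K\sqrt d}{2x_1\sqrt{x_2}},\qquad D_p^*=-2D'^*=-\frac{K\sqrt{dx_2}}{x_1}.
\end{equation}
For strongly inelastic coarse grains the reduced coefficients are thus independent of $\alpha_{11}$, $\eta$ and $G$.

\section{Comparison with the Sonine approximations}
\label{sonine}

By the $N$th Sonine approximation we mean the scheme of Ref.~\onlinecite{GMV13} with $N$ polynomials for each species. The reference distributions are Maxwellians whose temperatures cool at equal rates. The case $N=2$ is the one studied in that reference. In the present limit the scheme can be solved for every $N$ (Appendix~\ref{appB}):
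\begin{equation}\label{jN}
\mathbf j_2[N]=-C_N\frac{m_2\ell}{d}\,n_2\bar c\sqrt{\frac{T_2}{m_2}}\left[\nabla\ln(n_2T_2)-\lambda_N\nabla\ln T_2\right].
\end{equation}
With $a=d/2$ and $(\cdot)_j$ the Pochhammer symbol, the constants are
\begin{equation}\label{CN}
C_N=\frac{\Gamma(a+1)^2}{\Gamma(a+\frac12)\Gamma(a+\frac32)}\sum_{j<N}t_j,\qquad
\lambda_N=\frac{a+1}{\sum_{j<N}t_j}\sum_{j<N}\frac{j\,t_j}{j-\frac12},\qquad
t_j=\frac{\left[(\frac12)_j\right]^2}{j!\,(a+\frac32)_j},
\end{equation}
where the sums start at $j=0$. As $N\to\infty$, $C_N$ increases to 1 and $\lambda_N$ increases from $\lambda_1=0$ to $\frac12$. For spheres, $C_2=39\pi/128$ and $\lambda_2=5/13$.

In Eq.~\eqref{jN}, $T_2$ is the temperature given by the Maxwellian approximation. Put $\chi=T_2/m_2\theta$ and $\Pi=n_2T_2/n_1T_1=r\eta\chi$. Then
\begin{equation}\label{chi}
(1+\eta\Pi)\chi-\widetilde\xi\sqrt\chi=1+\Pi,\qquad \widetilde\xi=\frac{d\,\xi}{(d+1)\bar c},
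\end{equation}
with $\xi$ evaluated at $G=G_M$. Since $n_2T_2=p\,\Pi/(1+\Pi)$, the coefficients are
\begin{equation}\label{DN}
D^*[N]=\frac{C_NK\Phi_M}{x_1^2x_2}\left[\lambda_Nx_1+\frac{1-\lambda_N}{1+\Pi}\frac{\dd\ln\Pi}{\dd\ln r}\right],\qquad
D_p^*[N]=-\frac{C_NK\Phi_M}{x_1},\qquad D'^*[N]=-\lambda_ND_p^*[N],
\end{equation}
where $\Phi_M=\bar c\,x_2\sqrt{T_2/T}$.

The Sonine sequence therefore converges. Its limit is Eq.~\eqref{main} with $\Phi$ replaced by $\Phi_M$, and this is not the solution of the Boltzmann equation. Consider the tracer limit, where $\sqrt\chi=\frac12\big(\widetilde\xi+\sqrt{\widetilde\xi^2+4}\big)$. If $G=G_M$,
\begin{equation}\label{ratio}
\frac{D}{D[N]}=\frac{D_p}{D_p[N]}=2\lambda_N\frac{D'}{D'[N]}=\frac{M(\xi)}{C_N\bar c\sqrt\chi}\;\longrightarrow\;\frac{d+1}{d\,C_N}\qquad(\xi\to\infty).
\end{equation}
For spheres, $D/D[2]\simeq1.045$, $1.10$, $1.17$, $1.27$ and $1.39$ at $\xi=0$, $1$, $2$, $4$ and $\infty$, respectively. At large $\xi$ the exact $D'$ exceeds $D'[2]$ by 81\%.

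The discrepancy is not peculiar to the tracer limit. If $\eta\xi^2\to0$, then $\tau\to0$, and both $\Phi$ and $\Phi_M$ are proportional to $x_2/\sqrt{x_1}$. At large $\xi$, all three exact coefficients are then $(d+1)/d$ times the $N\to\infty$ values, at every concentration. If $\alpha_{11}$ is not close to 1, this ratio and the limit in Eq.~\eqref{ratio} carry an additional factor $G/G_M$.

The situation is different if $\eps\ll\delta\ll1$ and $\delta(1-\alpha_{22})\ll\eps$. Collisions between fines are then fast enough to make $f_2^{(0)}$ Maxwellian, but too rare to affect Eq.~\eqref{j2}. In case (i) the exact coefficients are now given by Eq.~\eqref{DN} with $C_N=1$ and $\lambda_N=\frac12$.

\section{Thermal diffusion segregation}
\label{segr}

For a mixture at rest, with a temperature gradient along $z$ and no gravity, the thermal diffusion factor is defined by
\begin{equation}\label{defL}
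\partial_z\ln(n_1/n_2)=-\Lambda\,\partial_z\ln T .
\end{equation}
The coarse grains gather on the cold side if $\Lambda>0$ (Brazil-nut effect, BNE) and on the hot side if $\Lambda<0$ (reverse effect, RBNE). At NS order, the conditions $\mathbf j_1=\mathbf 0$ and $\nabla p=\mathbf 0$ give\cite{GMV13} $\Lambda=D'^*/(x_1x_2D^*)$. By Eq.~\eqref{main},
\begin{equation}\label{Lam}
\Lambda=1/\Upsilon .
\end{equation}

The criterion of Ref.~\onlinecite{GMV13} takes $D$ to be positive and places the transition at $D'=0$. Here $D'$ never vanishes. The exact NS criterion is instead that RBNE occurs if and only if $D<0$, that is,
\begin{equation}\label{crit}
\frac{rh}{1+rh'}\left(\frac{2M'}{M}-\frac{r\tau'}{1+r\tau}\right)>x_1+\frac1{1+r\tau}.
\end{equation}

No Sonine approximation can reproduce this transition. Appendix~\ref{appB} shows that $\dd\Pi/\dd r>0$. By Eq.~\eqref{DN}, $D[N]>0$ for all $N$, $\Lambda[1]=0$, and
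\begin{equation}
0<\Lambda[N]<1/x_1\qquad(2\le N\le\infty),
\end{equation}
for all $x_1$, $\eta$ and $\xi$.

On the other hand, the inequality \eqref{crit} can be satisfied. Take case (i) with $\eta=1$, so that $h=b\tau$, and let $r$ be large. Then $b=\xi/r+O(r^{-2})$, and the prefactor in Eq.~\eqref{crit} is $b+O(r^{-2})$. By Eqs.~\eqref{mom} and \eqref{tau}, the expression in parentheses tends to $2(d-\bar c^2)/\bar c-\bar c/d$. Hence
\begin{equation}\label{thr}
\Upsilon=2x_1\left(1-\frac{\xi}{\xi_c}\right)+O(x_1^2),\qquad \xi_c=\frac{2d\,\bar c}{2d^2-(2d+1)\bar c^2}.
\end{equation}
One finds $\xi_c\simeq34.3$ for disks ($\bar c^2=\pi/2$) and $\xi_c\simeq54.8$ for spheres ($\bar c^2=8/\pi$). Since $\Upsilon\to2$ as $x_1\to1$, for every $\xi>\xi_c$ there is a finite concentration at which $D$ changes sign. There $\Lambda$ passes through a pole. Furthermore, $D/D[N]\to(1-\xi/\xi_c)/C_N$ at small $x_1$, so that the relative error of every Sonine approximation is unbounded. Note that $x_1$ is made small after the limit $\delta/\eps\to0$. This is not the limit of a single heavy impurity.

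As an example, take spheres with $\eta=1$, $x_1=0.01$ and $b=2$. Then $M\simeq2.8043$, $\tau\simeq2.8695$ and $\xi\simeq570$. Equation \eqref{Ups} gives $\Upsilon\simeq0.0100+0.0035-0.0339$, so that $\Lambda\simeq-49$. The second Sonine approximation gives $\Lambda[2]\simeq+76$.

The mechanism is simple. When the fines carry almost all the energy, $p$ and $T$ fix $n_2$ and $\langle V^2\rangle$. The flux \eqref{j2} is then driven by the shape factor $\langle V\rangle/\langle V^2\rangle^{1/2}$, which a Maxwellian holds constant. In the true HCS, a region with more coarse grains cools faster and has a narrower distribution of speeds. Its shape factor is larger, so the fines leave it although they are already scarcer there.

Two cautions are in order. For spheres, $\xi>\xi_c$ requires $m_1/m_2>10^3$, so the reversal is mainly a matter of principle. Also, it is a property of the NS coefficients. Whether a steady state realizes the NS value of $\Lambda$ is a separate question, to which we now turn.

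\section{Segregation beyond Navier--Stokes order}
\label{steady}

Consider grains of one material with a common coefficient of restitution $\alpha$. We let $\sigma_1/\sigma_2\to\infty$ first and $\alpha\to1$ afterwards. Then $\eps=1-\alpha$, and $\eta$ and $\delta/\eps$ vanish. At any concentration the coarse grains form an independent gas with uniform pressure $n_1T_1$, and $T=x_1T_1$. It is convenient to define $\Lambda_1$ as in Eq.~\eqref{defL}, with $T_1$ in place of $T$. Since $n_1\propto1/\theta$ and $\dd\ln x_1=x_2\,\dd\ln(n_1/n_2)$,
\begin{equation}\label{L1}
\Lambda_1=1+\frac{\dd\ln n_2}{\dd\ln\theta},\qquad \Lambda=\frac{\Lambda_1}{1-x_2\Lambda_1}.
\end{equation}
The exact NS result is $\Lambda_1=\frac12$, and the $N$th Sonine result is $\Lambda_1=\lambda_N$.

The fines relax their direction over the length $\ell$, but their energy only over $\ell/\sqrt\eps$. We therefore measure the distance from the cold plate by $y$, with $\dd y=\sqrt{d\,\eps}\,|\dd z|/\ell$ and $0\le y\le L$.

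The coarse gas is nearly elastic and obeys $\partial_z(\kappa\,\partial_zT_1)=\frac d2n_1T_1\zeta_{11}$. For spheres,\cite{CC70} $\kappa=1.025\,(75/64)\sigma_1^{-2}\sqrt{\theta_1/\pi}$. Also, $\zeta_{11}=\frac43n_1\sigma_1^2\sqrt{\pi\theta_1}(1-\alpha^2)$ and $\ell=4/(\pi n_1\sigma_1^2)$. In terms of $y$, the energy balance becomes
\begin{equation}\label{k}
\partial_y^2\sqrt\theta=\frac{k^2}{4}\sqrt\theta,\qquad k^2=\frac{8192}{225\pi\times1.025}\simeq11.3 .
\end{equation}
The inelasticity has dropped out. Thus the temperature varies over less than one energy relaxation length of the fines, however close $\alpha$ is to 1. The Chapman--Enskog expansion for the fines would require $k\ll1$.

The kinetic equation can nevertheless be solved. Since $\ell\partial_z=O(\sqrt\eps)$, the distribution of the fines is nearly isotropic: $f_2=F-\ell(V_z/V)\partial_zF+O(\eps)$. The angular average of $V_z\partial_zf_2=J_{21}$, together with Eq.~\eqref{FP}, gives
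\begin{equation}\label{nonloc}
\partial_y^2F+\frac12V^{-d}\partial_V\left[V^d\left(\theta(y)\,\partial_VF+VF\right)\right]=0 .
\end{equation}
We take the plates to reflect the fines specularly, so that $\partial_yF=0$ at $y=0$ and $y=L$. This is appropriate for nearly elastic plates that vibrate at speeds of order $\sqrt{\theta_1}$, which are small compared with those of the fines.

Let $Y_t$ be a Brownian motion with generator $\partial_y^2$, started at $y$ and reflected at the plates, and let $\mathbb E$ be the average over its paths. Appendix~\ref{appC} shows that, for any smooth positive profile $\theta(y)$,
\begin{equation}\label{sol}
F\propto\mathbb E\left[\Theta^{-(d+1)/2}e^{-V^2/2\Theta}\right],\qquad n_2\propto\mathbb E\,\Theta^{-1/2},\qquad
\Theta=\int_0^\infty\dd t\,e^{-t}\theta(Y_t).
\end{equation}
Suppose now that $\theta$ is increasing. Put $k(y)=\partial_y\ln\theta$, $k_{\max}=\max k(y)$ and $R=\theta(L)/\theta(0)$. The same Appendix gives the bounds
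\begin{equation}\label{bound}
0\le1-\Lambda_1(y)\le\frac{k_{\max}}{k(y)}\min\left\{\frac12,\;\frac{R^{3/2}\,y(L-y)}{4}\right\}.
\end{equation}

The simplest solution of Eq.~\eqref{k} is $\theta\propto e^{ky}$. This is the Fourier state,\cite{BCMR01} in which $T_1$ is linear in $z$. For it, $L=(\ln R)/k$, and Eqs.~\eqref{L1} and \eqref{bound} yield
\begin{equation}\label{fourier}
\frac{1}{1+x_1}\le\Lambda\le\frac1{x_1},\qquad 1-\Lambda_1\le\frac{R^{3/2}(\ln R)^2}{16k^2}.
\end{equation}
The BNE thus occurs at every point and for every concentration, and the NS value $1/(1+x_1)$ is only a lower bound. For spheres with $R=2$ one gets $\Lambda_1>0.992$ everywhere. Where $x_1=\frac12$, this means $1.96<\Lambda\le2$. The exact NS value is $2/3$ and the second Sonine value is $10/21$.

The lower bound is attained in an unbounded Fourier state. Put $F=\theta^{-(d+1)/2}\varphi(X)$, with $X=V^2/2\theta$, and let $\mathcal D=\frac{d+1}2+X\partial_X$. Equation \eqref{nonloc} becomes $\mathcal D\left[k^2\mathcal D\varphi+\partial_X\varphi+\varphi\right]=0$. The solution that is regular at $X=0$ is
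\begin{equation}\label{kappa}
\varphi\propto\left(1+k^2X\right)^{-(d+1)/2-1/k^2}.
\end{equation}
This also follows from Eq.~\eqref{sol} and Dufresne's gamma law for $1/\Theta$.\cite{D90} Here $n_2\propto\theta^{-1/2}$, so that $\Lambda_1=\frac12$ for all $k$. However, $T_2=m_2\theta/(1-k^2/2)$ is finite only for $k^2<2$, a condition violated by Eq.~\eqref{k}. In this limit a Sonine expansion around a Maxwellian at $T_2$ cannot even be set up.

\section{Summary and discussion}
\label{disc}

We have obtained the mass flux of a dilute granular mixture of coarse grains and light fines at arbitrary concentration. The coefficients \eqref{main}--\eqref{Ups} include all Sonine orders and the full non-Gaussian form of the HCS.

The solution tests the two expectations behind Ref.~\onlinecite{GMV13}. First, the Sonine sequence based on Maxwellian reference states does converge in this limit, but adding polynomials does not remove its error. Second, the accuracy seen in tracer simulations does not extend to all mixtures at finite concentration, since even the signs of $D$ and $\Lambda$ can be wrong. Both failures originate in the reference state. Our argument says nothing against schemes that also resolve the shape of the HCS,\cite{SNTG09} for which Eq.~\eqref{main} provides a benchmark.

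For steady states we found that weak inelasticity is not enough to justify the NS segregation criterion. When the sizes are very different, the fines respond nonlocally to the temperature. Between plates, their segregation is then considerably stronger than any NS calculation predicts.

The main limitation of this work is that it requires disparate species and $\alpha_{12}$ close to 1. It does not replace the second Sonine approximation for grains of comparable mass. We have not derived rigorous error bounds for the asymptotic reduction, nor solved the steady problem at finite $\eta$. No simulations are reported, and all numbers quoted are evaluations of the formulas above. The most accessible tests are Eqs.~\eqref{shell} and \eqref{tracer}, which require only a light intruder in a freely cooling gas.

\appendix

\section{Collision integrals in the Lorentz limit}
\label{appA}

Let $\mathbf v$ and $\mathbf w$ be the peculiar velocities of a fine and of a coarse grain, and put $w_n=\sg\cdot\mathbf w$. We use
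\begin{equation}
\int\dd\sg\,(g_n)_+^3=\beta g^3,\qquad \int\dd\sg\,(g_n)_+^2\,\sg=\beta g\,\mathbf g .
\end{equation}
For $v\gg w$ one has $g\,\mathbf g\cdot\mathbf w\simeq(v-\mathbf v\cdot\mathbf w/v)(\mathbf v\cdot\mathbf w-w^2)$. Averaging over an isotropic $f_1$ gives $\langle g\,\mathbf g\cdot\mathbf w\rangle\simeq-(d+1)\theta_1v$.

\emph{Speeds of the fines.} The collision rule is $\mathbf v'=\mathbf v-(2-\eps)g_n\sg$. It implies, exactly,
\begin{equation}
\Delta\equiv v'^2-v^2=-(2-\eps)\,g_n\,(\eps g_n+2w_n).
\end{equation}
To leading order,
\begin{equation}\label{KM}
\left\langle\int\dd\sg\,(g_n)_+\Delta\right\rangle=2\beta v\left[2(d+1)\theta_1-\eps v^2\right],\qquad
\left\langle\int\dd\sg\,(g_n)_+\Delta^2\right\rangle=16\beta\theta_1v^3 .
\end{equation}
For $v^2\sim\theta$ one has $\Delta/v^2=O(\sqrt\eps)$, and higher powers of $\Delta$ give corrections of relative order $\eps$. Expanding a test function $\psi(v^2)$ to second order in Eq.~\eqref{weak}, we find that collisions change it at the rate
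\begin{equation}\label{gen}
\frac{\eps v}{\ell}\left\{\left[(d+1)\theta-v^2\right]\psi'+2\theta v^2\psi''\right\},
\end{equation}
where the primes denote derivatives with respect to $v^2$. The adjoint of this operator is Eq.~\eqref{FP}. Collisions between fines are slower by a factor $\delta/\eps$. The expansion fails for $v^2\lesssim\theta_1$, but this region holds a vanishing fraction of the fines.

One case needs a comment. The second of Eqs.~\eqref{KM} omits a term of relative order $\eps v^2/\theta$, which is not small when $b^2\sim1/\eps$. This happens in case (ii) at fixed $\alpha_{11}<1$. The term changes the width of the shell \eqref{shell}, but not its radius. The width contributes to $M_j$ only at relative order $b^{-2}\sim\eps$, so the transport coefficients are unaffected.

\emph{Energy of the coarse grains.} A coarse grain hit by a fine acquires the velocity $\mathbf w'=\mathbf w+\mu_{21}(1+\alpha_{12})g_n\sg$, where $\mu_{21}(1+\alpha_{12})\simeq\eps\eta$. Its mean square velocity $d\theta_1$ thus grows at the rate
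\begin{equation}\label{heat}
n_2\sigma_{12}^{d-1}\beta\left[\eps^2\eta^2\langle V^3\rangle-2\eps\eta(d+1)\theta_1\langle V\rangle\right]=d\theta_1\,\frac{\eps\sqrt\theta}{\ell}\,rh .
\end{equation}
Collisions among coarse grains give the cooling rate $\zeta_{11}=\beta n_1\sigma_1^{d-1}(1-\alpha_{11}^2)G\sqrt{\theta_1}/4d$. The balance $\zeta=\zeta_{11}-(\eps\sqrt\theta/\ell)\,rh$ is Eq.~\eqref{closure}.

\emph{Mass flux.} Here $\delta/\eps$ is arbitrary. The fines gain energy at a relative rate of order $\theta_1/(\ell V)$ and lose it at a relative rate of at most $(\eps+\delta)V/\ell$, up to a constant. The difference between loss and gain is $\zeta\ge0$. Hence, at their typical speed,
\begin{equation}\label{small}
\frac{\theta_1}{V^2}\lesssim\eps+\delta,\qquad \frac{\zeta\ell}{V}\lesssim\eps+\delta .
\end{equation}
For $\eps=0$ and $\mathbf w=\mathbf 0$, a collision changes $\mathbf v/v$ by $-2(\sg\cdot\mathbf v)\sg/v$. Therefore
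\begin{equation}\label{dir}
n_1\sigma_{12}^{d-1}\int\dd\sg\,(g_n)_+\left(\frac{\mathbf v'}{v'}-\frac{\mathbf v}{v}\right)=-\frac{\mathbf v}{\ell}.
\end{equation}
The $\VV/V$ moment of $-J_{21}[f_2^{(1)},f_1^{(0)}]$ is then $\mathbf j_2/m_2\ell$. That of $-\VV\cdot\nabla f_2^{(0)}$ is $-\nabla(n_2\langle V\rangle)/d$. Relative to these, the other contributions to Eq.~\eqref{CE} have the following sizes.

(a) The corrections to Eq.~\eqref{dir} are $O(\eps+\theta_1/V^2)$, because the term linear in $\mathbf w$ averages to zero with $f_1^{(0)}$.

(b) The operator $J_{22}$ contributes $O(\delta)$.

(c) The time derivative, including the terms in $\partial\zeta/\partial x_1$, contributes $O(\zeta\ell/V)$.

(d) The term in $\nabla p/\rho$ is of order $p/\rho V^2\lesssim\theta_1/V^2+m_2n_2/\rho$.

(e) The term $\mathcal M_2f_1^{(1)}$ involves only odd moments of $\mathbf w$. The first moment is fixed by $\mathbf j_1=-\mathbf j_2$ and contributes $O(m_2n_2/m_1n_1)$. The third is $O(\theta_1^{3/2}\ell\nabla)$ and contributes $O(\theta_1^{3/2}/V^3)$.

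By Eq.~\eqref{small}, and since $m_2/m_1\lesssim\eps$, all of these are $O(\eps+\delta)$ at fixed concentration. This gives Eq.~\eqref{j2}.

\section{Sonine approximation of arbitrary order}
\label{appB}

Let $X=m_2V^2/2T_2$, let $f_{2,M}$ be the Maxwellian at $T_2$, and write $f_2^{(1)}=-\ell\sqrt{m_2/2T_2}\,f_{2,M}\VV\cdot\mathbf P(X)$. The estimates (a)--(e) apply equally to the test functions $\VV Q(X)$, with $Q$ a fixed polynomial. In the $N$th approximation $\mathbf P$ is a polynomial of degree less than $N$. It satisfies, for all $Q$ of degree less than $N$,
\begin{equation}\label{gal}
(Q,\sqrt X\,\mathbf P)=(Q,\mathbf S),\qquad \mathbf S=\nabla\ln(n_2T_2)-L_1^{(a)}(X)\nabla\ln T_2 .
\end{equation}
Here $(Q,P)=\int_0^\infty\dd X\,X^ae^{-X}QP$, and the $L_j^{(a)}$ are Laguerre polynomials. The flux is proportional to $(1,\mathbf P)$.

The left side of Eq.~\eqref{gal} is diagonal in the basis $L_j^{(a+1/2)}$, with entries $\Gamma(j+a+\frac32)/j!$. The identity $L_j^{(a+1/2)}=\sum_{i\le j}(\frac12)_{j-i}L_i^{(a)}/(j-i)!$ gives
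\begin{equation}
\big(1,L_j^{(a+1/2)}\big)=\Gamma(a+1)\frac{(\frac12)_j}{j!},\qquad
\big(L_1^{(a)},L_j^{(a+1/2)}\big)=\frac{(a+1)j}{j-\frac12}\,\big(1,L_j^{(a+1/2)}\big).
\end{equation}
Consequently,
\begin{equation}
(1,\mathbf P)=\frac{\Gamma(a+1)^2}{\Gamma(a+\frac32)}\sum_{j<N}t_j\left[\nabla\ln(n_2T_2)-\frac{(a+1)j}{j-\frac12}\nabla\ln T_2\right].
\end{equation}
The untruncated solution $\mathbf P=\mathbf S/\sqrt X$ has $(1,\mathbf P)=\Gamma(a+\frac12)[\nabla\ln(n_2T_2)-\frac12\nabla\ln T_2]$. It corresponds to Eq.~\eqref{j2} with a Maxwellian average. Comparing the two expressions gives Eqs.~\eqref{jN} and \eqref{CN}.

For $N=\infty$, the two sums in Eq.~\eqref{CN} are ${}_2F_1(\frac12,\frac12;a+\frac32;1)$ and ${}_2F_1(\frac32,\frac12;a+\frac52;1)/(2a+3)$. Gauss's formula then gives $C_\infty=1$ and $\lambda_\infty=\frac12$. Now $\lambda_N$ is a weighted mean of the numbers $(a+1)j/(j-\frac12)$, which exceed 1 for $j\ge1$. If it reached $\frac12$ at a finite $N$, its limit would exceed $\frac12$. Hence $\lambda_N<\frac12$, and $\lambda_N$ increases with $N$.

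Next we determine the temperature. Equation \eqref{gen} with $\psi=v^2$ gives $b=[M_3-(d+1)M_1]/M_2$ for any isotropic distribution. Equation \eqref{closure} also holds for any such distribution. For a Maxwellian, $M_1=\bar c\sqrt\chi$, $M_2=d\chi$ and $M_3=(d+1)\bar c\,\chi^{3/2}$. Substitution yields Eq.~\eqref{chi}.

Finally, divide Eq.~\eqref{chi} by $\Pi$ and put $s=\chi/\Pi=1/(r\eta)$:
\begin{equation}
(1+\eta\Pi)s-\widetilde\xi\sqrt{s/\Pi}-\Pi^{-1}-1=0 .
\end{equation}
The left side increases with $\Pi$ from $-\infty$ to $+\infty$, so the root is unique. At the root, $(1+\eta\Pi)s>\widetilde\xi\sqrt{s/\Pi}$, so the derivative with respect to $s$ is also positive. Hence $\dd\Pi/\dd s<0$, that is, $\dd\Pi/\dd r>0$.

\section{Solution of the steady kinetic equation}
\label{appC}

Regard $F(y,V)$ as an isotropic function of a velocity in $d+1$ dimensions. We look for smooth nonnegative solutions for which $\int\dd V\,V^dF$ converges uniformly in $y$. Let $u(y,s)$ be the Fourier transform of $F$ at wave number $\sqrt{2s}$. Equation \eqref{nonloc} becomes
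\begin{equation}\label{u}
\partial_y^2u-s\,\partial_su-s\,\theta(y)\,u=0,
\end{equation}
with $\partial_yu=0$ at the plates. At $s=0$ this shows that $u(y,0)$ is a constant $A$. Thus $n_2\langle V\rangle$ is uniform.

By It\^o's formula and Eq.~\eqref{u}, the process
\begin{equation}
u(Y_t,se^{-t})\exp\left[-s\int_0^t\dd t'\,e^{-t'}\theta(Y_{t'})\right]
\end{equation}
is a bounded martingale. Letting $t\to\infty$ gives $u=A\,\mathbb E\,e^{-s\Theta}$. The solution is therefore unique up to the factor $A$. Inverting the transform, and then integrating over the $d$ physical components of the velocity, gives Eq.~\eqref{sol}. In particular, $n_2\propto\int_0^\infty\dd s\,s^{-1/2}u$.

The derivative $\partial_yu$ satisfies Eq.~\eqref{u} with $s\,u\,\partial_y\theta$ on the right side, and it vanishes at the plates. Let $t_*$ be the first time at which $Y_t$ reaches a plate. The Feynman--Kac formula and the Markov property give
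\begin{equation}
\partial_yu=-As\,\mathbb E\left[\Theta_*e^{-s\Theta}\right],\qquad \Theta_*=\int_0^{t_*}\dd t\,e^{-t}\,k(Y_t)\,\theta(Y_t).
\end{equation}
Multiply by $s^{-1/2}$, integrate over $s$ and use Eq.~\eqref{L1}. The result is
\begin{equation}\label{last}
1-\Lambda_1=-\frac{\partial_y\ln n_2}{k(y)}=\frac{1}{2k(y)}\,\frac{\mathbb E\left[\Theta_*\Theta^{-3/2}\right]}{\mathbb E\,\Theta^{-1/2}} .
\end{equation}
For increasing $\theta$ one has $0\le\Theta_*\le k_{\max}\Theta$. This gives the lower bound in Eq.~\eqref{bound} and the first of the upper bounds. One also has $\theta(0)\le\Theta\le\theta(L)$, $\Theta_*\le k_{\max}\theta(L)\,t_*$ and $\mathbb E\,t_*=y(L-y)/2$. Inserting these in Eq.~\eqref{last} gives the second upper bound.

\end{document}
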